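\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\tcal}{\mathcal{T}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{mmt}{Theorem}
\newtheorem*{maintheo}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof that the RSTZ Skeleton is a Liouville Skeleton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ruddat, Sibilla, Treumann and Zaslow attached a combinatorial skeleton to a
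hypersurface in $(\C^*)^n$ with a star triangulation of its Newton polytope,
and Zhou showed that it is a Liouville skeleton. We give a short new proof of
Zhou's theorem. As K\"ahler potential we take a sum of absolute values of
monomials. In the resulting moment coordinates the hypersurface is close to an
explicit model, whose skeleton is found by a differential inequality.
\end{abstract}

\maketitle

A \emph{Liouville domain} is a compact manifold $F$ with a one-form $\lambda$
such that $\omega=d\lambda$ is symplectic and the vector field $Z$ given by
$\iota_Z\omega=\lambda$ points strictly outward along $\pa F$. Attaching the
cone $\pa F\times[0,\infty)$ gives its \emph{completion} $\widehat F$, a
Liouville manifold. The \emph{skeleton} of $F$, or of $\widehat F$, consists of
the points whose forward trajectory under $Z$ stays in $F$ forever.

A smooth hypersurface in $(\C^*)^n$ is Stein, so an exhausting strictly
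plurisubharmonic function $\varphi$ gives it a Liouville form $-d^c\varphi$.
Zhou \cite{Zh} proved that, near a tropical limit, the Liouville structure can
be chosen so that its skeleton is the combinatorial space of \cite{RSTZ}. We
reprove this in full generality. Apart from calculus and elementary convexity,
the proof uses only the stability theorems of Ehresmann and Moser. The
mechanism is already visible in the simplest case.

\subsection{Example: the pair-of-pants}
On the curve $\{x+y=1\}\subset(\C^*)^2$, take the potential $r=|x|+|y|$. The
triangle inequality gives $r\ge1$, with equality exactly when $x$ and $y$ are
positive. A short computation (Lemma \ref{l:field}) shows that along the
Liouville flow
\[ \dot r=r-1/r. \]
So every point off the interval $0<x<1$ escapes to infinity, and we see this
without looking for critical points. The potential is not exhausting, because
it is bounded near the two punctures. We will correct this by adding a small
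multiple of a negative power of $|xy|$. The skeleton then acquires a circle at
each end of the interval.

\subsection{Set-up and summary of results}
We keep the notation of \cite{Zh}. The lattices $M$ and $N$ are dual, of rank
$n$. We put $T=\R/2\pi\Z$, and a subscript $\R$, $T$ or $\C^*$ denotes the
tensor product with that group. The data are:
\begin{itemize}
\item an $n$-dimensional lattice polytope $Q\subset N_\R$ containing $0$,
possibly on its boundary;
\item a lattice triangulation $\tcal$ of $Q$, with vertex set $A$, in which
every maximal simplex has $0$ as a vertex;
\item a function $h:A\to\R$ inducing $\tcal$: its piecewise linear extension
$\hat h:Q\to\R$ is convex, and the maximal domains of linearity are the maximal
simplices of $\tcal$;
\item an arbitrary function $\Theta:A\to T$.
\end{itemize}
We normalize $h(0)=0$ and $\Theta(0)=\pi$. Put $\pa A=A\setminus\{0\}$, and let
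$\pa\tcal$ consist of the simplices that do not have $0$ as a vertex. For
$\beta>0$ the hypersurface is
\[
\hcal=\hcal_{\beta,h,\Theta}
=\Big\{z\in M_{\C^*}:\ \sum_{\alpha\in A}
e^{-i\Theta(\alpha)}e^{-\beta h(\alpha)}z^\alpha=0\Big\}.
\]
For $\theta\in M_T$ write $\theta_\alpha=\la\alpha,\theta\ra-\Theta(\alpha)$.
For $\tau\in\pa\tcal$ let $T_\tau\subset M_T$ be the set where
$\theta_\alpha=0$ for all vertices $\alpha$ of $\tau$. The conic Lagrangian of
\cite{FLTZ}, shifted by $\Theta$, and the generalized RSTZ skeleton are the
following subsets of $M_T\times N_\R=T^*M_T$:
\[
\Lambda_{\tcal,\Theta}=\bigcup_{\tau\in\pa\tcal}T_\tau\times\cone(\tau),
\qquad
\Lambda^\infty_{\tcal,\Theta}=\bigcup_{\tau\in\pa\tcal}T_\tau\times\tau .
\]

\begin{maintheo}[Zhou]
For all large $\beta$ and all $\Theta$, the hypersurface $\hcal$ carries a
Liouville structure with skeleton homeomorphic to
$\Lambda^\infty_{\tcal,\Theta}$. The Liouville form can be taken to differ from
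$-d^c\varphi|_\hcal$ by a compactly supported exact form, where $\varphi$ is an
exhausting strictly plurisubharmonic function on $M_{\C^*}$.
\end{maintheo}

\subsection{Sketch of proof}
Suppose for simplicity that $0\in\Int Q$. Let $b_\alpha$ be the absolute value
of the term indexed by $\alpha$, and put $\varphi=\sum_{\alpha\ne0}b_\alpha$.
The moment map is $p=\sum b_\alpha\alpha$. For large $\beta$ the terms that
matter at a given point belong to one simplex, so $b_\alpha$ is close to the
$\alpha$-th coordinate $p_\alpha$ of $p$ in the simplicial fan over $\tcal$.
Thus $\hcal$ is close to the piecewise smooth hypersurface
$\{\sum p_\alpha e^{i\theta_\alpha}=1\}$, which looks like the example over
each cone of the fan. Two steps make this rigorous.
\begin{enumerate}
\item We truncate and mollify $p_\alpha$ to get a smooth function $a_\alpha$.
Linear interpolation between $b_\alpha$ and $a_\alpha$ gives a family of
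Liouville domains.
\item On $\{\sum a_\alpha e^{i\theta_\alpha}=1\}$, the function
$R=\sum a_\alpha\ge1$ eventually satisfies $\dot R\ge R-1$ along any trajectory
in the skeleton. This forces $R=1$, which is the equality case of the triangle
inequality.
\end{enumerate}

\subsection{Related works}
The topological skeleton was found in \cite{RSTZ}. Nadler \cite{Na} computed a
Liouville skeleton for pairs-of-pants, and Gammage and Shende \cite{GS} glued
these to treat hypersurfaces whose tropical polytope is perfectly centered.
Zhou \cite{Zh} removed that hypothesis. He constructs a homogeneous potential
adapted to the tropical polytope, studies its Morse theory on the boundary of a
localized amoeba, compares the gradient flow there with the Liouville flow, and
rules out further critical points. Ko\v{z}evnikov \cite{Ko} extends this method
to Batyrev--Borisov complete intersections. Our proof needs no adapted
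potential, no Morse theory and no classification of critical points. In another
direction, Zimhony \cite{Zi} builds Weinstein neighborhoods of conical
stratified Lagrangians in general. That is a result about a neighborhood of the
Lagrangian, whereas here the whole of $\hcal$ has to be identified.

Several ingredients are borrowed. From \cite{Zh} we take the identification of
$M_{\C^*}$ with $T^*M_T$ by the Legendre transformation of a non-standard toric
potential. Deforming the equation until only the terms of one simplex survive
is the idea behind the localization of Mikhalkin \cite{Mi} and Abouzaid
\cite{Ab}. The map $\sum b_\alpha\alpha$ is the affine form of the classical
moment map \cite[\S4.2]{Fu}. Its use in patchworking goes back to Viro; see
\cite{IS} for complex hypersurfaces and \cite{GSZ} for its piecewise linear
limit. Hanlon \cite{Ha} observed and used the fact that mollifying a piecewise
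linear function on a fan preserves its derivatives along the rays, away from
the walls where they jump. What appears to be new is the use of this potential
for the skeleton problem, the model it leads to, and the argument of Section
\ref{s:flow}.

\subsection{Outline}
Section \ref{s:trop} introduces the functions $p_\alpha$, $b_\alpha$ and
$a_\alpha$. Section \ref{s:kahler} passes to moment coordinates and computes
the Liouville field of a hypersurface. Section \ref{s:main} reduces the Main
Theorem to three statements, which are proved in Sections \ref{s:deform} and
\ref{s:flow}.

\section{Tropical Geometry}\label{s:trop}

\subsection{Coordinates on the fan}
The cones over the simplices of $\pa\tcal$ form a simplicial fan whose support
is the convex cone $C=\cone(Q)$. We first extend it to a complete simplicial
fan $\Sigma$, with a set $B\supset\pa A$ of ray generators.

If $0\in\Int Q$, the fan is already complete and $B=\pa A$. In this case all
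mention of $\nu$ below should be ignored. Otherwise choose a real vector $\nu$
with $-\nu\in\Int C$, short enough to satisfy the inequality of every facet of
$Q$ not containing $0$. Put $B=\pa A\cup\{\nu\}$, and add the cone
$\sigma+\R_{\ge0}\nu$ for each cone $\sigma\subset\pa C$ of the fan, including
$\sigma=0$. Each point outside $C$ is uniquely of the form $q+t\nu$ with
$q\in\pa C$ and $t>0$, so the result is a complete simplicial fan.

Call $S\subset B$ a \emph{face} if it is the set of generators of a cone of
$\Sigma$. Faces are linearly independent, and we identify the nonempty faces
contained in $\pa A$ with the simplices of $\pa\tcal$. Every $p\in N_\R$ has a
unique expansion
\[
p=\sum_{\alpha\in B}p_\alpha\,\alpha,\qquad p_\alpha\ge0,\qquad
\{\alpha:p_\alpha>0\}\text{ a face}.
\]
We call this face the \emph{support} of $p$. The functions $p_\alpha$ are
continuous and linear on each cone, and we fix a norm on $N_\R$ for which they
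are all $1$-Lipschitz. With $\ell(p)=\sum_{\alpha\in B}p_\alpha$ we have
\begin{equation}\label{e:Lambda}
\begin{gathered}
\Lambda:=\Lambda_{\tcal,\Theta}
=\{(\theta,p):\ p\in C,\ \theta_\alpha=0\text{ whenever }p_\alpha>0\},\\
\Lambda^\infty_{\tcal,\Theta}=\Lambda\cap\{\ell=1\}.
\end{gathered}
\end{equation}

Throughout, the constants implied by $O(\cdot)$ depend only on $B$, $\Sigma$
and the norm. We write $\pa_\gamma$ for the derivative along the vector
$\gamma\in B$ of a function on $N_\R$, and $\delta_{\alpha\gamma}$ for the
Kronecker symbol.

\subsection{Dominant monomials}
Extend $h$ to $B$ by a value $h(\nu)$, to be chosen in the next lemma. For
$\rho\in M_\R$ put
\[
b_\alpha=e^{\la\alpha,\rho\ra-\beta h(\alpha)}\quad(\alpha\in B\cup\{0\}),
\qquad m=\max_{\alpha\in A}b_\alpha\ \ge\ b_0=1 .
\]
Note that $b_\nu$ is left out of the maximum.

\begin{lemma}\label{l:face}
If $h(\nu)$ is large enough, there is $\kappa>0$ such that
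$\{\alpha\in B:b_\alpha>e^{-\kappa\beta}m\}$ is a face for all $\beta>0$ and
all $\rho\in M_\R$.
\end{lemma}

\begin{proof}
For each non-face $S\subset B$ we find a convex combination
$x=\sum_{\alpha\in S}\mu_\alpha\alpha$ such that
\[
x\in Q,\qquad g_S:=\sum_{\alpha\in S}\mu_\alpha h(\alpha)-\hat h(x)>0 .
\]
Let $\tau=S\cap\pa A$. If $\tau$ is not a face, let $x$ be its barycenter. Then
$g_S>0$, because $\hat h$ is convex and $\tau$ lies in no domain of linearity.
If $\tau$ is a face, then $\nu\in S$ and $\cone(\tau)\not\subset\pa C$, so the
barycenter $\bar\tau$ lies in $\Int C$. By the choice of $\nu$, the point
$x=(1-t)\bar\tau+t\nu$ lies in $Q$ for some small $t>0$. Then $g_S>0$ once
$h(\nu)$ is large.

In both cases $(x,\hat h(x))$ is a convex combination of the points
$(\alpha,h(\alpha))$ with $\alpha\in A$. Hence
\[
\sum_{\alpha\in S}\mu_\alpha\log b_\alpha
=\la x,\rho\ra-\beta\hat h(x)-\beta g_S\le\log m-\beta g_S ,
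\]
and some $\alpha\in S$ has $b_\alpha\le e^{-\beta g_S}m$. Take
$\kappa=\min_Sg_S$.
\end{proof}

We fix such a value of $h(\nu)$ from now on.

\subsection{Smoothed coordinates}
Let $\eps>0$, and let $\eta\ge0$ be a smooth function on $N_\R$ with integral
$1$, supported in the ball of radius $\eps$. Writing $x_+=\max(x,0)$, define
smooth functions on $N_\R$ by
\[ a_\alpha=\eta*(p_\alpha-2\eps)_+\qquad(\alpha\in B). \]

\begin{lemma}\label{l:a}
For all $\alpha,\gamma\in B$:
\begin{enumerate}
\item $(p_\alpha-3\eps)_+\le a_\alpha\le(p_\alpha-\eps)_+$;
\item $\pa_\gamma a_\alpha=\delta_{\alpha\gamma}$ wherever $p_\gamma>3\eps$;
\item $\pa_\gamma a_\alpha=O(1)$ and
$p_\gamma\,\pa_\gamma a_\alpha=\delta_{\alpha\gamma}p_\alpha+O(\eps)$
everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) and the bound $\pa_\gamma a_\alpha=O(1)$ hold because $p_\alpha$ is
$1$-Lipschitz. Where $p_\gamma>0$, adding a small multiple $t\gamma$ to $p$
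changes $p_\gamma$ by $t$ and leaves the other coordinates fixed. So
$\pa_\gamma(p_\alpha-2\eps)_+=\delta_{\alpha\gamma}$ on $\{p_\gamma>2\eps\}$,
and convolution gives (2). The last estimate follows from (2) if
$p_\gamma>3\eps$. Otherwise both of its sides are $O(\eps)$.
\end{proof}

\section{Legendre Transformation and the K\"ahler Potential}\label{s:kahler}

\subsection{Moment coordinates}
Write $z=e^{\rho+i\theta}\in M_{\C^*}$ and set
\[ \varphi=\sum_{\alpha\in B}b_\alpha . \]
Since $B$ positively spans $N_\R$, the function $\varphi$ grows superlinearly
in $\rho$, and its Hessian $G=\sum_{\alpha\in B}b_\alpha\,\alpha\otimes\alpha$
is positive definite. Therefore $\varphi$ is exhausting and strictly
plurisubharmonic on $M_{\C^*}$, and
\begin{equation}\label{e:moment}
\rho\longmapsto p=d\varphi(\rho)=\sum_{\alpha\in B}b_\alpha\,\alpha
\end{equation}
is a diffeomorphism $M_\R\to N_\R$. We use it to identify $M_{\C^*}$ with
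$T^*M_T$, and regard $b_\alpha$, $m$ and $\varphi$ as functions of $p$. Then
\[
\lambda:=-d^c\varphi=\la p,d\theta\ra,\qquad
\omega=\la dp\wedge d\theta\ra,\qquad
\hcal=\Big\{\sum_{\alpha\in\pa A}b_\alpha(p)e^{i\theta_\alpha}=1\Big\}.
\]
The ambient Liouville field is the radial field
$Z=\sum_{\gamma\in B}p_\gamma\pa_\gamma=\sum_{\gamma\in B}b_\gamma\pa_\gamma$.

\begin{proposition}\label{p:b}
Given $\eps>0$, for all large $\beta$ the following hold on all of $N_\R$, for
all $\alpha,\gamma\in B$:
\[
|b_\alpha-p_\alpha|\le\tfrac12\eps m,\qquad
|b_\gamma\,\pa_\gamma b_\alpha-\delta_{\alpha\gamma}b_\alpha|\le\eps m .
\]
\end{proposition}

\begin{proof}
Fix a point and put $u=e^{-\kappa\beta}m$. We show that both left-hand sides
are $O(u)$. By Lemma \ref{l:face}, $S=\{\alpha\in B:b_\alpha>u\}$ is a face.
The vector $\sum_{\alpha\in S}b_\alpha\alpha$ has coordinates $b_\alpha$ for
$\alpha\in S$ and $0$ otherwise, and it differs from $p$ by $O(u)$. The
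coordinates are Lipschitz, so $p_\alpha=b_\alpha+O(u)$.

Next put
$E_{\alpha\gamma}=b_\gamma\pa_\gamma b_\alpha-\delta_{\alpha\gamma}b_\alpha$.
Since $\pa_\gamma\rho=G^{-1}\gamma$, we have
\[ b_\gamma\pa_\gamma b_\alpha=b_\alpha b_\gamma\la\alpha,G^{-1}\gamma\ra , \]
so $E$ is symmetric. The inequality $G\ge b_\alpha\,\alpha\otimes\alpha$ gives
$b_\alpha\la\alpha,G^{-1}\alpha\ra\le1$. By Cauchy--Schwarz,
$|b_\gamma\pa_\gamma b_\alpha|\le\sqrt{b_\alpha b_\gamma}$. Thus
$E_{\alpha\gamma}=O(u)$ when $\alpha,\gamma\notin S$.

Differentiating \eqref{e:moment} along $\gamma$ gives
$\sum_\alpha E_{\alpha\gamma}\,\alpha=0$. As $S$ is linearly independent, the
coefficients in this relation are all $O(u)$ as soon as those with
$\alpha\notin S$ are. So $E_{\alpha\gamma}=O(u)$ whenever $\gamma\notin S$, and
by symmetry whenever $\alpha\notin S$. Using the relation once more bounds all
the entries.
\end{proof}

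\subsection{The Liouville field of a hypersurface}
Let $f_\alpha$, for $\alpha\in\pa A$, be smooth real functions on $N_\R$. Put
\[
W=\sum_{\alpha\in\pa A}f_\alpha e^{i\theta_\alpha},\qquad
D=\sum_{\alpha,\gamma\in\pa A}
f_\gamma\,(\pa_\gamma f_\alpha)\cos(\theta_\alpha-\theta_\gamma).
\]

\begin{lemma}\label{l:field}
Where $D\ne0$, the value $1$ is regular for $W$ and $W^{-1}(1)$ is symplectic.
The Liouville field of $\lambda|_{W^{-1}(1)}$ is given there by
\begin{equation}\label{e:field}
\dot p=p-\sum_{\gamma\in\pa A}\re(ce^{i\theta_\gamma})f_\gamma\,\gamma,\qquad
\dot\theta=\sum_{\alpha\in\pa A}\im(ce^{i\theta_\alpha})\,df_\alpha,
\end{equation}
where $c$ is the complex conjugate of $(ZW)/D$, and $df_\alpha$ is regarded as
an element of $M_\R$.
\end{lemma}

\begin{proof}
For a constant $c\in\C$, define $X_c$ by $\iota_{X_c}\omega=-d\im(cW)$. Then
$Z+X_c$ is the vector field \eqref{e:field}, and at each point the vectors
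$X_c$ make up the symplectic orthogonal of $\ker dW$. We compute
\begin{align*}
dW(X_c)&=\sum_{\alpha,\gamma\in\pa A}f_\gamma(\pa_\gamma f_\alpha)
\Big(-e^{i\theta_\alpha}\re(ce^{i\theta_\gamma})
+ie^{i\theta_\gamma}\im(ce^{i\theta_\alpha})\Big)\\
&=-\bar c\,D .
\end{align*}
So if $D\neq0$, then $dW$ is onto and $\ker dW$ meets its symplectic orthogonal
only in $0$. For $\bar c=(ZW)/D$ the vector $Z+X_c$ lies in $\ker dW$, and
$\iota_{Z+X_c}\omega=\lambda$ on $\ker dW$.
\end{proof}

\section{Main Results}\label{s:main}

We choose $\eps$ small, depending only on the constants in the $O(\cdot)$
terms, and then $\beta$ so large that Proposition \ref{p:b} holds. Neither
choice depends on $\Theta$. For $s\in[0,1]$ put
\[
f_\alpha=(1-s)b_\alpha+sa_\alpha,\qquad
W_s=\sum_{\alpha\in\pa A}f_\alpha e^{i\theta_\alpha},
\]
\[
\hcal_s=W_s^{-1}(1),\qquad F_s=\hcal_s\cap\{\varphi\le2\}.
\]
In particular $\hcal_0=\hcal$.

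\begin{mmt}\label{t:family}
The $(F_s,\lambda|_{F_s})$ form a smooth family of Liouville domains. The
hypersurface $\hcal$ is smooth, and $(\hcal,\lambda|_\hcal)$ is the completion
of $F_0$.
\end{mmt}

\begin{mmt}\label{t:skeleton}
The skeleton of $F_1$ is $L:=\Lambda\cap\hcal_1$.
\end{mmt}

\begin{mmt}\label{t:compare}
The radial projection $(\theta,p)\mapsto(\theta,p/\ell(p))$ is a homeomorphism
from $L$ onto $\Lambda^\infty_{\tcal,\Theta}$.
\end{mmt}

\begin{proof}[Proof of the Main Theorem]
We use Moser stability in the following form \cite[Proposition 11.8]{CE}. Given
a smooth family of Liouville domains $(F_s,\lambda_s)$, $s\in[0,1]$, there is a
diffeomorphism $\Psi:\widehat F_0\to\widehat F_1$ such that
$\Psi^*\hat\lambda_1-\hat\lambda_0$ is exact and compactly supported. Here
$\hat\lambda_s$ is the Liouville form of the completion.

By Theorem \ref{t:family} this applies to our family, and
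$\widehat F_0=\hcal$. The skeleton of $(\hcal,\Psi^*\hat\lambda_1)$ is
$\Psi^{-1}(L)$ by Theorem \ref{t:skeleton}. It is homeomorphic to
$\Lambda^\infty_{\tcal,\Theta}$ by Theorem \ref{t:compare}.
\end{proof}

\begin{remark}
Nothing is lost by using this particular potential. By Eliashberg and Gromov
\cite{EG} (see also \cite[Chapter 11]{CE}), two exhausting strictly
plurisubharmonic functions on a complex manifold, both with complete gradient
fields, define exact symplectomorphic Liouville manifolds. So for any such
function $\psi$ on $\hcal$, some Liouville form differing from $-d^c\psi$ by an
exact form has the same skeleton. This covers the K\"ahler forms used in
\cite{Zh}.
\end{remark}

\section{The Deformation: Proof of Theorem \ref{t:family}}\label{s:deform}

Let $D$ and $c$ be the functions of Lemma \ref{l:field} for $W=W_s$, and let
$Z_s$ be the vector field \eqref{e:field}. Put
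$r=\sum_{\alpha\in\pa A}b_\alpha$.

\begin{proposition}\label{p:est}
At every point of $\hcal_0$ and at every point of $F_s$, we have
$1\le r\le\varphi$ and
\[
D=r+O(\eps r),\qquad c=\frac1r+O(\eps),\qquad
Z_s\varphi=\varphi-\frac1r+O(\eps r).
\]
\end{proposition}

\begin{proof}
If $\varphi\le2$ then $m\le2$, so $|b_\alpha-p_\alpha|\le\eps$ by Proposition
\ref{p:b}. Lemma \ref{l:a}(1) then gives
$0\le a_\alpha\le b_\alpha\le a_\alpha+4\eps$. Thus, both on $\hcal_0$ and on
$F_s$, we have $0\le f_\alpha\le b_\alpha$ and $f_\alpha=b_\alpha+O(\eps)$.
Since $W_s=1$, it follows that $r\ge1$, and hence $m\le r\le\varphi$. Also
$\sum_{\alpha\in\pa A}b_\alpha e^{i\theta_\alpha}=1+O(\eps)$.

We claim that for $\alpha,\gamma\in B$, with each of $x$ and $y$ standing for
either $b$ or $f$,
\begin{equation}\label{e:key}
x_\gamma\,\pa_\gamma y_\alpha=\delta_{\alpha\gamma}b_\alpha+O(\eps r).
\end{equation}
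On $\hcal_0$ this is Proposition \ref{p:b}. On $F_s$ it suffices, by
bilinearity, to treat $x,y\in\{a,b\}$. If $y=a$, use Lemma \ref{l:a}(3)
together with $x_\gamma=p_\gamma+O(\eps)$ and $b_\alpha=p_\alpha+O(\eps)$. If
$y=b$, multiply the second estimate of Proposition \ref{p:b} by
$x_\gamma/b_\gamma\in[0,1]$.

Now substitute \eqref{e:key} into the definitions. We get $D=r+O(\eps r)$,
which is positive, and
\[
ZW_s=\sum_{\alpha\in\pa A}\sum_{\gamma\in B}
b_\gamma(\pa_\gamma f_\alpha)e^{i\theta_\alpha}=1+O(\eps r).
\]
Hence $c=1/r+O(\eps)$. Finally, by \eqref{e:field},
\begin{align*}
Z_s\varphi&=\sum_{\alpha,\gamma\in B}b_\gamma\pa_\gamma b_\alpha
-\sum_{\alpha\in B}\sum_{\gamma\in\pa A}
\re(ce^{i\theta_\gamma})f_\gamma\pa_\gamma b_\alpha\\
&=\varphi-\re\Big(c\sum_{\gamma\in\pa A}b_\gamma e^{i\theta_\gamma}\Big)
+O(\eps r)
=\varphi-\frac1r+O(\eps r).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:family}]
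As $\eps$ is small, Proposition \ref{p:est} shows that on $\hcal_0$ and on each
$F_s$,
\begin{equation}\label{e:bounds}
D>0,\qquad |c|\le\tfrac54,\qquad
\tfrac14\varphi\le Z_s\varphi\le2\varphi\ \text{ wherever }\varphi\ge2 .
\end{equation}
By Lemma \ref{l:field}, $\hcal_0$ and the $F_s$ are regularly cut out and
symplectic, with Liouville field $Z_s$. This field crosses $\{\varphi=2\}$
transversally in the outward direction. Since $\varphi$ is proper, each $F_s$
is a Liouville domain, and the family is smoothly trivial by Ehresmann's
theorem. On $\hcal_0$, the upper bound for $Z_0\varphi$ makes the flow
complete. The lower bound shows that every point outside $F_0$ flows backward
to $\pa F_0$. Hence $\hcal_0=\widehat F_0$.
\end{proof}

\section{Liouville Flow: Proof of Theorems \ref{t:skeleton} and
\ref{t:compare}}\label{s:flow}

From now on $s=1$, so $f_\alpha=a_\alpha$. Put
$R=\sum_{\alpha\in\pa A}a_\alpha$. On $\hcal_1$ we have $R\ge|W_1|=1$. By Lemma
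\ref{l:a}(1), $a_\alpha$ vanishes near every point where $p_\alpha=0$. So
$W_1=R$ on $\Lambda$ by \eqref{e:Lambda}, and
\[ L=\Lambda\cap\{R=1\}. \]

\subsection{Radial projection}

\begin{proof}[Proof of Theorem \ref{t:compare}]
On $C$, Lemma \ref{l:a} gives $R=\ell+O(\eps)$ and $ZR=\ell+O(\eps)$. So along
each ray in $C$ the function $R$ goes from $0$ to $\infty$, with positive
derivative wherever $R=1$. Each ray therefore meets $\{R=1\}$ exactly once, and
at that point $\ell=1+O(\eps)$. Since $\Lambda$ is closed and conic, $L$ is
compact and the radial projection is a continuous bijection onto
$\Lambda\cap\{\ell=1\}=\Lambda^\infty_{\tcal,\Theta}$. Hence it is a
homeomorphism.
\end{proof}

Proposition \ref{p:b} gives $\varphi=\ell+O(\eps m)$, and $m\le1+\varphi$.
Hence $\varphi=1+O(\eps)$ on $L$, so that
\begin{equation}\label{e:inside}
L\subset F_1\setminus\pa F_1 .
\end{equation}

\subsection{Invariant sets}

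\begin{proposition}\label{p:inv}
Along any trajectory of $Z_1$ in $F_1$,
\begin{equation}\label{e:pdot}
\dot p_\alpha=p_\alpha-\re(ce^{i\theta_\alpha})\,a_\alpha
\quad(\alpha\in\pa A),\qquad \dot p_\nu=p_\nu ,
\end{equation}
and the support of $p$ is constant. A trajectory in $F_1$ that meets $L$ is
contained in $L$.
\end{proposition}

\begin{proof}
By \eqref{e:field}, $\dot p$ lies in the span of the support of $p$. So for
small $|t|$, the point $p+t\dot p$ lies in the same open cone as $p$, where
$p_\alpha$ is linear. As $p_\alpha$ is Lipschitz, it is differentiable along
the trajectory, and its derivative is the coefficient of $\alpha$ in $\dot p$.
This is \eqref{e:pdot}. It implies $|\dot p_\alpha|\le3p_\alpha$, so by
Gr\"onwall's inequality each $p_\alpha$ vanishes either always or never.

Suppose the trajectory meets $L$. Its support is then a simplex
$\tau\in\pa\tcal$, and only indices in $\tau$ contribute to \eqref{e:field}. In
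particular
\[ \im c=-D^{-1}\sum_{\alpha\in\tau}(Za_\alpha)\sin\theta_\alpha . \]
By \eqref{e:field} and compactness of $F_1$, the speed $|\dot\theta|$ is at
most a constant times $\sum_{\alpha\in\tau}|\sin\theta_\alpha|$. Therefore
$\Delta=\sum_{\alpha\in\tau}(1-\cos\theta_\alpha)$ satisfies
$|\dot\Delta|\le K\Delta$ for some constant $K$. Since $\Delta$ vanishes at one
time, it vanishes at all times. So the trajectory stays in $\Lambda$.
\end{proof}

\subsection{All other points escape}

\begin{proof}[Proof of Theorem \ref{t:skeleton}]
By Proposition \ref{p:inv} and \eqref{e:inside}, a trajectory starting in $L$
never reaches $\pa F_1$. So $L$ is contained in the skeleton.

Conversely, consider a trajectory that stays in the compact set $F_1$ for all
$t\ge0$. By Proposition \ref{p:inv} it is enough to show that it meets $L$.
Since $\dot p_\nu=p_\nu$ and $p_\nu$ is bounded, $p_\nu=0$. So the support is a
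simplex $\tau\in\pa\tcal$.

Let $\alpha\in\tau$. Whenever $p_\alpha\le4\eps$, Lemma \ref{l:a}(1) gives
$a_\alpha\le\frac34p_\alpha$. As $|c|\le\frac54$ by \eqref{e:bounds}, equation
\eqref{e:pdot} then gives $\dot p_\alpha\ge\frac1{16}p_\alpha$. Hence, from
some time on,
\begin{equation}\label{e:deep}
p_\alpha\ge4\eps\quad\text{for all }\alpha\in\tau .
\end{equation}
From then on, Lemma \ref{l:a} gives $a_\gamma>0$ and
$\pa_\gamma a_\alpha=\delta_{\alpha\gamma}$ for all $\gamma\in\tau$.
Consequently
\[
D=R,\qquad ZW_1=\sum_{\alpha\in\tau}p_\alpha e^{i\theta_\alpha},\qquad
|c|\le\ell/R .
\]
Using \eqref{e:pdot}, $W_1=1$ and $\ell\ge R\ge1$, we obtain
\[
\dot R=\sum_{\alpha\in\tau}\dot p_\alpha=\ell-\re(cW_1)
\ \ge\ \ell\Big(1-\frac1R\Big)\ \ge\ R-1 .
\]
If $R>1$ at any such time, then $R$ grows without bound, which is impossible on
$F_1$. So $R=1$, that is,
\[
\sum_{\alpha\in\tau}a_\alpha=\sum_{\alpha\in\tau}a_\alpha e^{i\theta_\alpha}.
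\]
These $a_\alpha$ are all positive, so $\theta_\alpha=0$ for every
$\alpha\in\tau$. Thus the trajectory meets $L$.
\end{proof}

\begin{remark}
The Morse-theoretic picture of \cite{Zh} can be read off afterwards. The part
$L_\tau$ of $L$ with support $\tau$ is a manifold of dimension $n-1$ on which
$\lambda$ vanishes, so it is Lagrangian in $F_1$. On the region
\eqref{e:deep} of $\cone(\tau)$, the differences
$k_\alpha=p_\alpha-a_\alpha$ for $\alpha\in\tau$ are positive constants. With
$k=\sum_{\alpha\in\tau}k_\alpha$, the flow on this part of $L_\tau$ is
$\dot\theta=0$, $\dot a_\alpha=k_\alpha-ka_\alpha$. So $L_\tau$ contains
exactly one copy of $T_\tau$ consisting of zeros of $Z_1$, at
$a_\alpha=k_\alpha/k$, and $L_\tau$ is the set of points that flow to it.
\end{remark}

\end{document}
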